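# The 4-rank of quadratic fields: range of validity of Gerth's law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how large $r$ may be if the Cohen–Lenstra–Gerth formula is to count the quadratic fields with $|D|\le x$ and 4-rank $r$. The formula breaks down at $r=\sqrt{(\log\log x)/\log 2}+O(1)$, where a second, explicit main term takes over. We also exhibit a function of the 4-rank which lies in $L^q$ for every $q<2$ under Gerth's law, but has infinite mean value over quadratic fields.

## 1. Introduction and statement of results

For a fundamental discriminant $D\neq1$, let $\mathrm{Cl}_D$ be the narrow class group of $\mathbb Q(\sqrt D)$, and put
$$r_4(D):=\dim_{\mathbb F_2}2\mathrm{Cl}_D/4\mathrm{Cl}_D,\qquad N^\pm(x,r):=\#\{D:0<\pm D\le x,\ r_4(D)=r\}.$$
We write $\log_k$ for the $k$-fold iterated logarithm. With $\eta_k:=\prod_{1\le j\le k}(1-2^{-j})$, define
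$$\delta_r^-:=\frac{2^{-r^2}\eta_\infty}{\eta_r^2},\qquad \delta_r^+:=\frac{2^{-r(r+1)}\eta_\infty}{\eta_r\eta_{r+1}},\qquad \sigma_r:=\frac{2^{-r(r+1)/2}}{\eta_r}\prod_{j\ge1}\frac1{1+2^{-j}},$$
$$C:=\frac9{8\pi}\prod_{p\equiv1\,(4)}\Big(1-\frac1{p^2}\Big)^{1/2}\approx0.348,\qquad \rho:=\sqrt{\frac{\log_2x}{\log2}},$$
so that $2^{\rho^2}=\log x$. Finally, set
$$G^\pm(x,r):=\frac{3\delta_r^\pm x}{\pi^2},\qquad B^+(x,r):=\frac{C\sigma_rx}{\sqrt{\log x}},\qquad B^-(x,r):=\frac{C\sigma_r\,x\log_2x}{2\sqrt{\log x}}.$$

Gerth's extension [6] of the Cohen–Lenstra heuristics predicts that
$$N^\pm(x,r)\sim G^\pm(x,r)\qquad(x\to\infty).\tag{1.1}$$
Fouvry and Klüners [4] proved this for fixed $r$. The quantitative laws of this type known to us (Smith [12], [13], Watkins [16]; see also Koymans and Pagano [9]) save at most a power of $\log_2x$, and so reach only $r\ll\sqrt{\log_3x}$. Smith's uniform moment bounds [13, §2] are limited to moments of order $\ll\log_3x$. As far as we know, the true range of validity of (1.1) has remained undetermined. We settle this question.

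**Theorem 1.1.** *Uniformly for large $x$ and $0\le r\le\rho+\frac1{50}\log_3x$, we have*
$$N^\pm(x,r)=\big\{G^\pm(x,r)+B^\pm(x,r)\big\}\Big\{1+O\Big(\frac1{\log_2x}\Big)\Big\}.\tag{1.2}$$
*The lower bound contained in (1.2) holds for $0\le r\le2\rho$.*

**Theorem 1.2.** *Uniformly for large $x$ and $2\le r\le\frac15\sqrt{\log x}$, we have*
$$N^\pm(x,r)\ge\frac{x}{\log x}\,2^{-r^2/2-O(r\log r)}.$$

**Corollary 1.3.** *Let $0\le r=r(x)\le\frac15\sqrt{\log x}$. For real fields, (1.1) holds if and only if $2^{r(r+1)}=o(\log x)$. For imaginary fields, it holds if and only if $2^{r(r-1)}(\log_2x)^2=o(\log x)$.*

The term $B^\pm$ comes from discriminants whose Rédei matrix is symmetric. For fixed $r$, the law $\sigma_r$ appears in the work of Stevenhagen [14] and of Fouvry and Klüners [5] on the negative Pell equation.

Uniformity in $r$ also bears on the question of which functions are "reasonable" in the sense of Cohen and Lenstra. Bartel and Lenstra [1] proposed requiring all moments to be finite. Bartel and Morgan [2] recently conjectured that one finite moment of order $q>1$ suffices. Those conjectures exclude the prime 2, and we do not refute them. The analogue of the second one for Gerth's law is, however, false.

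**Corollary 1.4.** *Let $f(r):=2^{r^2/2+r^{3/2}}$. Then $\sum_r\delta_r^\pm f(r)^q<\infty$ for every $q<2$, while*
$$\frac1x\sum_{0<\pm D\le x}f(r_4(D))\to\infty.$$

The constants $\frac1{50}$ and $\frac15$ are not the best that the method gives. A remark in Section 5 describes the obstacle to making the first one arbitrarily large.

## 2. Negligible sets of discriminants

From now on, $x$ is large, $L:=\log_2x$, the letters $p,q$ denote primes, and implied constants are absolute. A prime is *small* if it does not exceed $y:=\exp(L^{12})$, and *large* otherwise.

**Lemma 2.1.** (a) *If $|\alpha_p|,|\beta_q|\le1$, then*
$$\sum_{2<p\le X_1}\ \sum_{2<q\le X_2}\alpha_p\beta_q\Big(\frac pq\Big)\ll \frac{X_1X_2}{\min(X_1,X_2)^{1/3}}.$$

(b) *There is an odd squarefree $Q=Q(x)\le\exp(L^5)$ with the following property. If $b\notin\{1,Q\}$ is odd and squarefree, $8b\le\exp(L^5)$, and $\theta$ is a character modulo $8$, then*
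$$\sum_{q\le X}\theta(q)\Big(\frac qb\Big)\ll X\exp(-L^5)\qquad(X\ge y).$$

*Proof.* Heath-Brown [7, Cor. 4] bounds the sum in (a) by $O_\varepsilon\big((X_1X_2)^{1+\varepsilon}\min(X_1,X_2)^{-1/2}\big)$. This suffices if $\max(X_1,X_2)\le\min(X_1,X_2)^3$. Otherwise we apply the Cauchy–Schwarz inequality in the longer variable, then the Pólya–Vinogradov inequality.

By the Landau–Page theorem, at most one primitive real character of conductor $\le\exp(L^5)$ has a real zero exceeding $1-c/L^5$. Let $Q$ be the odd part of its conductor, with $Q=1$ if there is no such character. Then (b) follows by partial summation from
$$\psi(X,\chi)=-X^\beta/\beta+O\big(X\exp(-c\sqrt{\log X})\big).$$
This formula holds for non-principal $\chi$ of modulus $\le\exp\sqrt{\log X}$, where $\beta$ is the possible exceptional zero [3, Ch. 14 and 20]. ∎

Let $\mathcal P_1:=\{p\equiv5\ (8)\}$. If $Q>1$, let $\mathcal P_2:=\{p\equiv1\ (8):(p/Q)=-1\}$, and otherwise let $\mathcal P_2:=\mathcal P_1$. We call $D$ *regular* if it has a prime factor in each of these sets.

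For a real non-principal character $\chi$ modulo $8Q$, we have
$$\sum_{p\le x}\frac{\chi(p)}p=\log\sum_{n\ge1}\frac{\chi(n)}{n^{1+1/\log x}}+O(1)\le\log_2(8Q)+O(1).$$
At primes $p\nmid 2Q$, and when $Q>1$, the indicator of $\mathcal P_2$ is $\frac18\sum_{\theta\bmod 8}\theta(p)\{1-(p/Q)\}$. Hence
$$\sum_{p\le x,\ p\in\mathcal P_i}\frac1p\ge\frac L8-O(\log L)\qquad(i=1,2).\tag{2.1}$$

Let $\omega(D)$ be the number of prime factors of $D$, and $\nu(D)$ the number of those congruent to $3$ modulo $4$. Let $\Delta(D)$ be the number of large prime factors minus the number of small ones.

**Lemma 2.2.** *The number of $D$ with $|D|\le x$ satisfying the condition on the left is $\ll$ the quantity on the right. In* (iv) *the bound is uniform in $j\ge0$.*

| | Condition | Bound |
|---|---|---|
| (i) | $\omega(D)>10L$ | $x(\log x)^{-5}$ |
| (ii) | $\Delta(D)\le-\frac1{20}\sqrt L$ | $x(\log x)^{-1}\exp(-\frac1{50}\sqrt L\log L)$ |
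| (iii) | $\Delta(D)<9\sqrt L$ | $x(\log x)^{-1+o(1)}$ |
| (iv) | $\nu(D)\le j$ | $xL^j(\log x)^{-1/2}$ |
| (v) | $D$ irregular | $x(\log x)^{-1/8+o(1)}$ |
| (vi) | $D$ irregular and $\nu(D)<9\sqrt L$ | $x(\log x)^{-5/8+o(1)}$ |

*Proof.* Only $O(1)$ discriminants share a given radical. For $0\le w(p)\le A$ with $A\ge1$, the standard mean value bound [15, Th. III.3.5] therefore gives
$$\sum_{|D|\le x}\prod_{p\mid D}w(p)\ll\frac{Ax}{\log x}\exp\Big(\sum_{p\le x}\frac{w(p)}p\Big).$$
The choice $w=2$ gives (i).

Next let $z:=\sqrt{(\log L)/L}$, and take $w=z$ on large primes and $w=1/z$ on small ones. Rotgé and Tenenbaum [11, proof of Lemme 2.3] use such reciprocal weights to control the middle prime factor. The number of $D$ with $\Delta(D)\le v$ is then
$$\ll\frac{xz^{-v}}{\log x}\exp\big\{O(\sqrt{L\log L})\big\},$$
which gives (ii) and (iii).

For (iv), take $w=1/L$ on primes $p\equiv3\ (4)$ and $w=1$ elsewhere. For (v), take $w=0$ on $\mathcal P_i$ and $w=1$ elsewhere, and use (2.1). Combining the last two choices gives (vi). ∎

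## 3. Averaging

### 3.1. Arithmetic reduction

Write $D=d_1\cdots d_t$ as a product of prime discriminants, with $p_i\mid d_i$ and $p_1<\dots<p_t$. Let $s$ be the number of small $p_i$. Denote by $\varepsilon_i$ the standard basis vectors of $\mathbb F_2^t$, and by $\mathbf 1$ their sum.

The Rédei matrix $R$ over $\mathbb F_2$ is defined by $(-1)^{R_{ij}}=(d_j/p_i)$ for $i\ne j$, and $R\mathbf 1=0$. Rédei's theorem [10] states that
$$r_4(D)=\dim\ker R-1.$$
Put $u_i:=1$ if $d_i<0$, and $u_i:=0$ otherwise. Quadratic reciprocity gives
$$R_{ij}+R_{ji}=u_iu_j\qquad(i\ne j,\ d_i\neq -4,\ d_j\ne-4).\tag{3.1}$$
If $D$ is even and $j\ge2$, then $R_{1j}=1$ exactly when $p_j\equiv\pm3\ (8)$. If $d_1=-4$ and $j\ge 2$, then $R_{j1}=u_j$.

Let $F\subset\mathbb F_2^t$ be spanned by the following vectors:

- the vector $\mathbf 1$;
- the vector $\varepsilon_1$, if $D$ is even;
- the vector $f_Q:=\sum_{p_i\mid Q}\varepsilon_i$, if $Q>1$ and $Q\mid D$.

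Let $\mathcal S$ be the space of symmetric matrices $S$ such that $SF=0$ and $S_{ij}=0$ for all $i,j\le s$. Taking $S$ uniformly at random in $\mathcal S$, we put
$$P_D(r):=\mathbb P\{\dim\ker(R+S)=r+1\}.$$

Kane [8] and Smith [12] compare matrices of Legendre symbols with random matrices by means of character sums. The following form of that comparison leaves the symbols between small primes, and the exceptional character, unaveraged. This is what makes its error term so small.

**Proposition 3.1.** *Uniformly for $r\ge0$, we have*
$$N^\pm(x,r)=\sum_{0<\pm D\le x}P_D(r)+O\Big(\frac x{(\log x)^5}\Big).$$

*Proof.* By Lemma 2.2(i), we may assume that $t\le10L$. Fix $s$, $t$, and the even prime discriminant dividing $D$, if there is one. Put $D_0:=d_1\cdots d_s$. Let $\mathcal J$ be the set of pairs $i<j$ with $j>s$ and $p_i$ odd, and define
$$\xi(D):=\Big((p_j\bmod8)_{j>s},\ \big((p_j/p_i)\big)_{(i,j)\in\mathcal J}\Big)\in\Gamma:=\big((\mathbb Z/8\mathbb Z)^*\big)^{t-s}\times\{\pm1\}^{\mathcal J}.$$
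The sign of $D$ and the matrix $R$ are given in terms of $D_0$ and $\xi(D)$ by formulae which make sense for every $\xi\in\Gamma$. The space $\mathcal S$ depends only on $D_0$. The map $S\mapsto\gamma(S):=\big(1,((-1)^{S_{ij}})_{\mathcal J}\big)$ is a homomorphism from $\mathcal S$ to $\Gamma$. Multiplying $\xi$ by $\gamma(S)$ preserves the sign and changes $R$ into $R+S$.

For each $D_0$, expand in characters $\psi$ of $\Gamma$ the indicator of the event "the sign is $\pm$ and $\dim\ker R=r+1$". Averaging over $\gamma(\mathcal S)$ removes exactly the characters which are non-trivial on this subgroup. The difference to be estimated is thus
$$\sum_\psi\sum_{|D|\le x}c(D_0,\psi)\,\psi(\xi(D)),$$
where $|c(D_0,\psi)|\le1$, and $c(D_0,\psi)=0$ if $\psi$ is trivial on $\gamma(\mathcal S)$. Since $|\Gamma|\le\exp\{O(L^2)\}$, it suffices to show that each inner sum is $\ll x(\log x)\exp(-L^3/10)$. Write
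$$\psi(\xi(D))=\prod_{j>s}\theta_j(p_j)\prod_{(i,j)\in\mathcal I}\Big(\frac{p_j}{p_i}\Big),$$
with $\mathcal I\subset\mathcal J$ and characters $\theta_j$ modulo $8$. We may assume that $\mathcal I\ne\emptyset$. Choose $(i,j)\in\mathcal I$ with $i$ maximal, and put $y_0:=\exp(L^3)$.

*Terms with $p_i>y_0$.* Fix all the primes except $p_i$ and $p_j$, and put $X:=xp_ip_j/|D|$. As $D_0$ does not involve $p_j$, the summand has the form $\alpha_{p_i}\beta_{p_j}(p_j/p_i)$. The only conditions linking the two variables are $p_i<p_j$ and $p_ip_j\le X$.

Cut both ranges at the points $y_0(1+\kappa)^a$, where $\kappa:=y_0^{-1/10}$. The boxes crossing the boundary of the region contain $O(\kappa X)$ admissible pairs. Each of the $O(\kappa^{-2}\log^2x)$ other boxes contributes $O(Xy_0^{-1/3})$, by Lemma 2.1(a). The total is $O(\kappa X)$. Summation over the other primes gives $O(\kappa x\log x)$.

*Terms with $p_i\le y_0$.* By maximality of $i$, we now have $\psi(\xi(D))=\prod_{j>s}\theta_j(p_j)(p_j/b_j)$. Here the $b_j$ are odd divisors of $D_0$, and $8b_j\le8y_0^{10L}\le\exp(L^5)$.

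If every $b_j$ belongs to $\{1,Q\}$, then $\psi$ is trivial on $\gamma(\mathcal S)$, because $SF=0$. Otherwise, given $D_0$, choose $j$ with $b_j\notin\{1,Q\}$ and sum first over $p_j$, which runs through an interval. Lemma 2.1(b) gives a total of $O(x(\log x)\exp(-L^5))$. ∎

### 3.2. Uniform rank estimates

We write ${a\brack b}$ for the number of $b$-dimensional subspaces of $\mathbb F_2^a$. It vanishes for $b>a$, and otherwise
$${a\brack b}=2^{b(a-b)}\frac{\eta_a}{\eta_b\eta_{a-b}}\le4\cdot2^{b(a-b)}.\tag{3.2}$$

**Lemma 3.2.** *Let an $h$-dimensional space over $\mathbb F_2$ carry an alternating form of rank $2m$. Write $2^{k(h-k)}\iota_k$ for the number of its totally isotropic subspaces of dimension $k$. Then*
$$\iota_k\ll2^{-\min(m,k)(k-1)/2}.\tag{3.3}$$
*Moreover,*
$$\eta_k\iota_k=\begin{cases}1+O(2^{k-h})&(m=0,\ k\le h),\\ 2^{-\binom k2}\{1+O(4^{k-m})\}&(m\ge k).\end{cases}\tag{3.4}$$

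*Proof.* Put $\mu:=\min(m,k)$. The number of such subspaces whose image modulo the radical has dimension $a\le\mu$ is
$$\frac{2^{a(2m-a)-\binom a2}}{\eta_a}\prod_{0\le i<a}(1-4^{i-m})\cdot{h-2m\brack k-a}\,2^{a(h-2m-k+a)}.$$
Their contribution to $\iota_k$ is therefore $\ll2^{-\binom a2-(k-a)(2m-a)}$.

We have $2m-a\ge m$. The quantity $\binom a2+(k-a)m$ decreases by at least $1$ at each step from $a=0$ to $a=\mu$, and its last value is at least $\mu(k-1)/2$. This proves (3.3).

If $m\ge k$, the term $a=k$ gives the main term of (3.4), and the others have relative size $\ll2^{-(k-a)(2m-2k+2)}$. The case $m=0$ follows from (3.2). ∎

We attach to $D$ the spaces
$$F':=\{f\in F:Rf=0\},\quad F'':=\{f\in F:f^TR=0\},\quad Y:=\{z:f^TRz=0\text{ for all }f\in F\}.$$
Let $2m$ be the rank of the alternating form $R+R^T$ on $Y$, and put
$$e:=\dim F'-\dim F'',\qquad g:=\Delta(D)-6.$$
For every $S\in\mathcal S$ we have $\mathbf 1\in F'\subset\ker(R+S)\subset Y$. Define $Z:=\ker(R+S)/F'$ and $M_k:=\mathbb E{\dim Z\brack k}$, with $M_k:=0$ for $k<0$. Then
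$$P_D(r)\le M_{r+1-\dim F'},\qquad1\le\dim F'\le3,\qquad|e|\le3.\tag{3.5}$$

The form $R+R^T$ descends to $H:=Y/F'$. With $n:=t-\dim F$, the dimension of $H$ is $h=n-e$, so that $h-2s\ge g$. From now on, $\iota_k$ refers to this space.

**Lemma 3.3.** *For $k\ge0$, we have*
$$M_k\ll2^{-ek-k(k+1)/2+\max(0,k-g)^2/4}.\tag{3.6}$$
*If $g\ge2k$, then*
$$M_k=2^{-ek-k(k+1)/2}\Big\{\iota_k+O\big(2^{2k-g-\min(m,k)(k-1)/2}\big)\Big\}\ll2^{-ek-k(k+1)/2-\min(m,k)(k-1)/2}.\tag{3.7}$$

*Proof.* Let $V:=\mathbb F_2^t/F$, and let $E\subset V$ be spanned by the images of $\varepsilon_1,\dots,\varepsilon_s$. Then $S$ is a uniformly random symmetric bilinear form on $V$ vanishing on $E\times E$. Let $E'$ be the preimage of $E$ under the natural map $H\to V$. Since $F\subset\langle\mathbf 1,\varepsilon_1,\dots,\varepsilon_s\rangle$ and $\mathbf 1\in F'$, we have $\dim E'\le s$.

Let $K\subset H$ have dimension $k$, and put $j:=\dim(K\cap E')$. The inclusion $K\subset Z$ means that $Sz=Rz$, as linear forms on $V$, for all $z\in K$. It forces $K$ to be totally isotropic, because $S$ is symmetric. It also forces $K$ to inject into $V$, because $Sz=0\ne Rz$ for $z\in F\smallsetminus F'$.

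Assume these two conditions, and choose a basis of $V$ containing bases of $E$ and of the image of $K$. The inclusion $K\subset Z$ prescribes, consistently with symmetry, $nk-\binom k2$ entries of $S$ on or above the diagonal. At most $sj$ of them lie in the block $E\times E$, and the others are independent and uniform. Hence
$$\mathbb P(K\subset Z)\le2^{-nk+\binom k2+sj},$$
with equality if $j=0$. Note that injectivity is automatic when $j=0$.

A totally isotropic $K$ is determined by $K\cap E'$ together with any one of its $2^{j(k-j)}$ complements in $K$, and these complements are totally isotropic. The number of $K$ with a given $j$ is therefore at most
$${s\brack j}\,2^{(k-j)(h-k+j)-j(k-j)}\iota_{k-j}\ll2^{j(s-j)+(k-j)(h-k)}\iota_{k-j}.$$
Summing over $K$ and using $h-2s\ge g$, we obtain
$$M_k=2^{-ek-k(k+1)/2}\Big\{\iota_k+O\Big(\sum_{1\le j\le k}2^{j(k-g)-j^2}\iota_{k-j}\Big)\Big\}.$$
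The bound $\iota_{k-j}\ll1$ gives (3.6). For (3.7), use (3.3) and the inequality
$$\min(m,k-j)(k-j-1)\ge\min(m,k)(k-1)-2jk.\qquad∎$$

**Proposition 3.4.** *Suppose that $\Delta(D)\ge9\sqrt L$, $F'=\langle\mathbf 1\rangle$ and $0\le r\le2\rho$. Then*
$$P_D(r)=\big\{1+O(2^{-\sqrt L})\big\}\times\begin{cases}\delta_r^-&(e=0,\ m\ge4\sqrt L),\\ \delta_r^+&(e=1,\ m\ge4\sqrt L),\\ \sigma_r&(e=m=0).\end{cases}$$

*Proof.* For $a,J\ge1$, the relation ${a\brack J}={a-1\brack J-1}+2^J{a-1\brack J}$ gives, by induction on $J$,
$$\sum_{0\le i<J}(-1)^i2^{\binom i2}{a\brack i}=(-1)^{J-1}2^{\binom J2}{a-1\brack J-1}.$$
The right-hand side is at most $2^{\binom J2}{a\brack J}$ in absolute value. For $a=0$ the left-hand side equals $1$. Take $a=\dim Z-r$, multiply by ${\dim Z\brack r}$, and take expectations. This yields
$$P_D(r)=\sum_{0\le i<J}(-1)^iT_i+O(T_J),\qquad T_i:=2^{\binom i2}{r+i\brack r}M_{r+i}.$$

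Choose $J:=\lceil\sqrt L\rceil$. Then $r+J\le\frac72\sqrt L$ and $h\ge g\ge8\sqrt L$. By (3.2), (3.4) and (3.7), each $T_i$ with $i\le J$ equals, up to a factor $1+O(2^{-\sqrt L})$,
$$\frac{2^{-r(r+e)}}{\eta_r}\cdot\frac{2^{-\binom i2-i(r+e+1)}}{\eta_i}\quad(m\ge4\sqrt L),\qquad\frac{2^{-r(r+1)/2}}{\eta_r}\cdot\frac{2^{-i}}{\eta_i}\quad(e=m=0).$$
We conclude with Euler's identities
$$\sum_{i\ge0}\frac{2^{-\binom i2}(-z)^i}{\eta_i}=\prod_{j\ge0}(1-2^{-j}z),\qquad\sum_{i\ge0}\frac{(-z)^i}{\eta_i}=\prod_{j\ge0}\frac1{1+2^{-j}z},$$
applied at $z=2^{-r-e-1}$ and $z=\frac12$ respectively. ∎

### 3.3. Computation of the parameters

We call $D$ *special* if no $d_i$ equals $-4$ and at most one $d_i$ is negative.

**Lemma 3.5.** *We always have $2m\ge\nu(D)-7$. Suppose further that $D$ is regular.*

(a) *If $d_1=-4$ and $\nu(D)=0$, then $(\dim F',e)$ is $(1,0)$ or $(2,1)$.*

(b) *In all other cases $F'=\langle\mathbf 1\rangle$, and:*

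- *if $D$ is special, then $e=m=0$;*
- *if $D>0$ is not special, then $e=1$;*
- *if $D<0$ is not special, then $e=0$ and $m\ge1$.*

*Proof.* By (3.1), the rank of $R+R^T$ is at least $\nu(D)-1$. As $Y$ has codimension at most $3$, the first assertion follows.

Let $p_a\in\mathcal P_1$ and $p_b\in\mathcal P_2$ divide $D$. Suppose that $f_Q$ is one of the generators of $F$. Then row $b$ and column $b$ of $R$ coincide, $(Rf_Q)_b=1$, and $R_{b1}=0$ if $D$ is even. For $f\in F$, both $(Rf)_b$ and $(f^TR)_b$ thus equal the coefficient of $f_Q$ in $f$. So $f_Q$ does not occur in the elements of $F'$ or of $F''$.

*Case where no $d_i$ equals $-4$.* Let $|u|$ be the number of negative $d_i$. By (3.1), we have $\mathbf 1^TR=(|u|+1)u^T$. If $D$ is even, then $R_{1a}=R_{a1}=1$ and $u_a=0$, so $\varepsilon_1$ does not occur in the elements of $F'$ or of $F''$ either. Thus $F'=\langle\mathbf 1\rangle$. We have $F''=\langle\mathbf 1\rangle$ if $|u|$ is odd or zero, and $F''=0$ otherwise. If $|u|\le1$, then $R$ is symmetric and $m=0$.

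*Case where $d_1=-4$.* Summing rows $2,\dots,t$ gives $(\mathbf 1+\varepsilon_1)^TR=\nu(D)u^T$. Since $R_{1a}=1$ and $u_a=0$, we get $F''=\langle\mathbf 1+\varepsilon_1\rangle$ if $\nu(D)$ is even, that is, if $D<0$. Otherwise $F''=0$. Also $F'\subset\langle\mathbf 1,\varepsilon_1\rangle$, and $R\varepsilon_1\ne0$ when $\nu(D)\ge1$.

It remains to show that $m\ge1$ in the last case of (b). There, $D$ has two prime factors $p_i,p_j\equiv3\ (4)$. The space $Y$ is defined by those of the equations $\varepsilon_1^TRz=0$ and $f_Q^TRz=0$ which correspond to generators of $F$. By adding a multiple of $\varepsilon_a$, then a multiple of $\varepsilon_b$, we can move each of $\varepsilon_i$ and $\varepsilon_j$ into $Y$. By (3.1), the form $R+R^T$ takes the value $1$ on the resulting pair. ∎

## 4. Proof of Theorem 1.1

Fix the sign, let $0\le r\le2\rho$, and write $G$ and $B$ for the two main terms. Then
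$$G=x\,2^{-r^2}(\log x)^{o(1)},\qquad B=x\,2^{-r^2/2}(\log x)^{-1/2+o(1)}.\tag{4.1}$$
In particular, the error in Proposition 3.1 is $O(B/L)$. We must therefore evaluate $\sum P_D(r)$.

Let $\mathcal D_1$ be the set of $D$ with $0<\pm D\le x$ and $\Delta(D)<9\sqrt L$. We divide the other discriminants into four sets:

- $\mathcal D_2$, the irregular ones;
- $\mathcal D_3$, the regular ones with $\nu(D)\ge9\sqrt L$;
- $\mathcal D_4$, the regular special ones;
- $\mathcal D_5$, the rest.

*The first main term.* There are $3x/\pi^2+O(\sqrt x)$ discriminants with $0<\pm D\le x$. By Lemma 2.2, all but $O(x(\log x)^{-1/9})$ of them lie in $\mathcal D_3$. By Lemma 3.5 and Proposition 3.4, this set contributes $G\{1+O(2^{-\sqrt L})\}$.

*The second main term.* Let $\chi$ be the non-principal character modulo $4$. The positive special discriminants, together with $1$, have the Dirichlet series
$$(1+8^{-w})\prod_{p\equiv1\,(4)}(1+p^{-w})=(1+8^{-w})\Bigg\{\frac{\zeta(w)\sum_n\chi(n)n^{-w}}{(1+2^{-w})\zeta(2w)}\prod_{p\equiv1\,(4)}(1-p^{-2w})\Bigg\}^{1/2}.$$
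By the Selberg–Delange method [15, Ch. II.5], their number up to $x$ is
$$\frac{Cx}{\sqrt{\log x}}\Big\{1+O\Big(\frac1{\log x}\Big)\Big\}.$$

Apart from $O(x/\sqrt{\log x})$ discriminants with $d_1=-8$, the negative special ones have the form $-qD'$. Here $q\equiv3\ (4)$, and $D'$ is $1$ or is positive and special. Those with $q>\sqrt x$ number $\ll\sum_{D'\le\sqrt x}x/(D'\log x)\ll x/\sqrt{\log x}$. The others number
$$\frac{Cx}{\sqrt{\log x}}\sum_{\substack{q\le\sqrt x\\ q\equiv3\,(4)}}\frac1q\Big\{1+O\Big(\frac{\log q}{\log x}\Big)\Big\}=\frac{Cx}{\sqrt{\log x}}\Big\{\frac L2+O(1)\Big\}.$$

By Lemma 2.2(iii) and (vi), at most $x(\log x)^{-5/8+o(1)}$ special discriminants lie outside $\mathcal D_4$. Hence Lemma 3.5 and Proposition 3.4 show that $\mathcal D_4$ contributes $B\{1+O(1/L)\}$. As $P_D(r)\ge0$, the lower bound stated for $r\le2\rho$ is proved.

*Irregular discriminants.* Let $D\in\mathcal D_2$. By (3.5) and (3.7), we have $P_D(r)\ll2^{-r^2/2+O(r)}$. If $\nu(D)\ge9\sqrt L$, then $m\ge r$, and the bound improves to $2^{-r^2+O(r)}$. By (4.1) and Lemma 2.2(v) and (vi), the contribution of $\mathcal D_2$ is $\ll(G+B)(\log x)^{-1/9}$.

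The set $\mathcal D_1\cup\mathcal D_5$ has at most $x(\log x)^{-1/2+o(1)}$ elements. If $r\le\rho/2$, then $G\ge x(\log x)^{-1/4+o(1)}$ and the proof is complete. From now on we assume that $r>\rho/2$, so that $r>\frac35\sqrt L$.

*Nearly symmetric matrices.* First consider the $D\in\mathcal D_5$ covered by Lemma 3.5(a). They are negative, and there are $O(x/\sqrt{\log x})$ of them. For both possible values of $(\dim F',e)$, (3.5) and (3.7) give $P_D(r)\ll\sigma_r$. They contribute $O(B/L)$.

For the other $D\in\mathcal D_5$, we have $F'=\langle\mathbf 1\rangle$ and
$$e\ge0,\qquad e+m\ge1,\qquad2m\ge\nu(D)-7,\qquad\nu(D)<15r.$$
It follows that $e+\min(m,r)\gg\nu(D)+1$. By (3.7), there is an absolute $c_1>0$ such that
$$P_D(r)\ll\sigma_r2^{-c_1(\nu(D)+1)\sqrt L}.$$
By Lemma 2.2(iv), these discriminants contribute
$$\ll\frac{\sigma_rx}{\sqrt{\log x}}\sum_{j\ge0}L^j2^{-c_1(j+1)\sqrt L}\ll\frac BL.$$

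*Few large prime factors.* Let $D\in\mathcal D_1$ satisfy $\Delta(D)>-\frac1{20}\sqrt L$. Then $k-g\le\frac{13}{12}r+6$ for $k\le r$. Since $\frac12-\frac14(\frac{13}{12})^2>\frac15$, (3.5) and (3.6) give
$$P_D(r)\ll2^{-r^2/5}\le(\log x)^{-1/20}.$$
We count these $D$ by Lemma 2.2(iii). For the rest of $\mathcal D_1$ we use Lemma 2.2(ii) and $P_D(r)\le1$. Altogether,
$$\sum_{D\in\mathcal D_1}P_D(r)\ll\frac x{\log x}\exp\Big(-\frac{\sqrt L\log L}{50}\Big).\tag{4.2}$$
On the other hand, for $r\le\rho+\frac1{50}\log L$ we have
$$B\gg\frac x{\log x}\,2^{(\rho^2-r^2-r)/2}\ge\frac x{\log x}\exp\Big(-\big\{\sqrt{\log2}+o(1)\big\}\frac{\sqrt L\log L}{50}\Big).$$
As $\log2<1$, the sum (4.2) is $O(B/L)$. This proves (1.2). ∎

## 5. Proof of Theorem 1.2 and of the corollaries

Put $T:=x^{1/(4r)}$. Then $\log T\ge\frac54\sqrt{\log x}\ge\frac{25}4r$, and so $4^r\le T^{1/4}$. Choose powers of two $X_1<\dots<X_r$ in $[T,T^2]$. There are at least $\log T$ powers of two in this interval, hence at least $(r^{-1}\log T)^r$ choices. Put $X_{r+1}:=x/(X_1\cdots X_r)\ge\sqrt x$.

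For $i\le r$, let $A_i$ be the set of primes $p\equiv1\ (4)$ in $(X_i/2,X_i]$. Let $A_{r+1}$ be the set of primes $p\equiv\pm1\ (4)$ in $(X_{r+1}/2,X_{r+1}]$, with the prescribed sign. These sets are disjoint, and $|A_i|\gg X_i/\log X_i$.

*Construction.* We choose $p_i\in A_i$ successively so that $(p_i/p_j)=1$ whenever $i<j$. Let $\lambda:=\frac12(1-1/r)$, and note that $\lambda^{i-1}\ge2^{-i-1}$ for $i\le r+1$. Suppose that $p_1,\dots,p_{i-1}$ have been chosen and that, for each $j\ge i$, the set
$$A_j':=\{q\in A_j:(p_l/q)=1\text{ for all }l<i\}$$
has at least $\lambda^{i-1}|A_j|$ elements.

For $j>i$, let $U_j$ be the set of $p\in A_i'$ such that $(p/q)=1$ for fewer than $\lambda|A_j'|$ primes $q\in A_j'$. By Lemma 2.1(a),
$$\frac{|U_j||A_j'|}r\le-\sum_{p\in U_j}\sum_{q\in A_j'}\Big(\frac pq\Big)\ll\frac{X_iX_j}{T^{1/3}}.$$
Therefore
$$\sum_{j>i}\frac{|U_j|}{|A_i'|}\ll\frac{r^24^r(\log x)^2}{T^{1/3}}=o(1).$$
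So at least $\frac12|A_i'|\ge2^{-i-2}|A_i|$ choices of $p_i$ allow the construction to continue.

*Counting.* Each resulting discriminant $D=\pm p_1\cdots p_{r+1}$ satisfies $|D|\le x$ and has zero Rédei matrix, so $r_4(D)=r$. Different choices give different discriminants. Thus
$$N^\pm(x,r)\ge\Big(\frac{\log T}r\Big)^r\,\frac{2^{-r^2/2-O(r)}\,x}{(\log T)^r\log x},$$
which is Theorem 1.2. ∎

*Proof of Corollary 1.3.* We have
$$\Big(\frac{B^+}{G^+}\Big)^2\asymp\frac{2^{r(r+1)}}{\log x},\qquad\Big(\frac{B^-}{G^-}\Big)^2\asymp\frac{2^{r(r-1)}L^2}{\log x}.$$
The stated conditions thus say that $B^\pm=o(G^\pm)$. Theorem 1.1 gives the equivalence for $r\le\rho+\frac1{50}\log L$.

For larger $r$ the conditions fail, and $N^\pm/G^\pm\to\infty$. When $r\le2\rho$, this follows from the lower bound in Theorem 1.1. When $r>2\rho$, we have $\log x<2^{r^2/4}$, and Theorem 1.2 gives $N^\pm/G^\pm\ge2^{r^2/4-O(r\log r)}$. ∎

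*Proof of Corollary 1.4.* The series converges because $\delta_r^\pm\ll2^{-r^2}$. With $r:=\lfloor\frac15\sqrt{\log x}\rfloor$, Theorem 1.2 gives
$$\frac{f(r)N^\pm(x,r)}x\ge\frac{2^{r^{3/2}-O(r\log r)}}{\log x}\to\infty.\qquad∎$$

*Remark.* Suppose that, for some $A$ and infinitely many $r$, there is a discriminant $D_0$ with $r_4(D_0)=r-1$ and $\log|D_0|\le Ar\log r$. Given $c>0$, define $x$ by $r=\rho+c\log_3x$. Every prime $q\equiv1\ (8|D_0|)$ satisfies $r_4(D_0q)=r$. By the Siegel–Walfisz theorem, for the sign of $D_0$,
$$N^\pm(x,r)\gg\frac x{D_0^2\log x}.$$
This contradicts (1.2) as soon as $c\log2>A$.

Hence, if (1.2) held with every constant in place of $\frac1{50}$, we would have $r_4(D)=o(\log|D|/\log_2|D|)$. To our knowledge, this improvement on the bound from genus theory is open.
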